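\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\hi}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Lengths of local cohomology modules and the choice of coefficient field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a complete regular local ring with coefficient field $K$. We prove, in every characteristic, that the length of an iterated local cohomology module of $S$ over the ring of $K$-linear differential operators does not depend on $K$ (Theorem~\ref{theorem-length}). This answers a question of Lyubeznik and shows that the generalized Lyubeznik numbers of a local ring require no choice of coefficient field. The socle series and the endomorphism ring do not depend on $K$ either. We also give a formula for the length that uses only the ring structure of $S$ (Theorem~\ref{theorem-ring}).
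\end{abstract}

\section{Introduction}

Let $(S,\m)$ be a complete regular local ring containing a field. A choice of coefficient field $K\subseteq S$ identifies $S$ with $K[[x_1,\dots,x_n]]$ and determines the ring $D_K$ of $K$-linear differential operators on $S$. The iterated local cohomology modules
\begin{equation}\label{iterated}
H^{i_s}_{J_s}\cdots H^{i_2}_{J_2}H^{i_1}_{J_1}(S)
\end{equation}
are seldom finitely generated over $S$, but they have finite length over $D_K$ \cite{lyu93,lyu00}. N\'u\~nez-Betancourt and Witt \cite{nw} used these lengths to define the \textit{generalized Lyubeznik numbers} of a local ring $R$ containing a field. They proved that, once a coefficient field of $\hat R$ is fixed, the numbers do not depend on the presentation of $\hat R$ as a quotient of a power series ring.

The module (\ref{iterated}) makes no reference to $K$, but the ring $D_K$ does. Is the length the same for all coefficient fields? This question of Lyubeznik is recorded in Section 7 of the survey \cite{nwz}, where the coefficient field is for this reason made part of the notation. There is nothing to prove when the coefficient field is unique, as happens for a perfect residue field of characteristic $p$. The answer is also known for the lengths that give the original Lyubeznik numbers (Proposition 7.3 in \cite{nwz}). To our knowledge the general case has remained open, both in characteristic $0$ and in characteristic $p$.

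We will show that the answer is always yes. Two obvious approaches fail: different coefficient fields have different submodules, and the length over the ring of \textit{all} differential operators can be strictly smaller than the length over $D_K$ (see Section 4). We compare homomorphisms instead. The $D_K$-linear maps between two of our modules form a vector space over $K$ that moves when $K$ does. Its span over $S$ is a vector space over every coefficient field, and we prove that this span does not move. Reducing it modulo $\m$ recovers the $D_K$-linear maps, and the endomorphism ring of a semisimple module determines its length. The device of comparing two ground fields through a span that is linear over both also appears in Murray's work on Frobenius algebras \cite{murray}.

The use of differential operators to study local cohomology in this setting goes back to Lyubeznik \cite{lyu93}. The resulting lengths are related to $F$-rationality and $F$-regularity and to characteristic cycles \cite{nw}, and they are compared with $F$-module lengths in \cite{kmsz}. For an overview, see \cite{nwz}.

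\section{Change of coefficient field}

In this section we prove that the length is independent of $K$. We first study homomorphisms and then reduce to the semisimple case.

Fix a regular system of parameters $x_1,\dots,x_n$ of $S$. Let $\D$ be the ring of all $\mathbb Z$-linear differential operators on $S$, and let $\D^r$ consist of those of order at most $r$. For a coefficient field $K$ we have $D_K=\bigoplus_\alpha S\partial^{[\alpha]}\subseteq\D$, where $\partial^{[\alpha]}$ is the continuous $K$-linear operator with $\partial^{[\alpha]}x^\mu=\binom\mu\alpha x^{\mu-\alpha}$. An operator in $\D^r$ extends uniquely to an operator of order at most $r$ on any localization $S_f$, so $S_f$ is a $\D$-module.

Let $\A$ be the class of $\D$-modules that are isomorphic to a subquotient of $(S_f)^k$ for some $0\neq f\in S$ and some $k$. This class is closed under subquotients, finite direct sums, and localization at an element. By the \v Cech complex it is closed under local cohomology, so it contains all the modules (\ref{iterated}).

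We use two known results, both valid for every field $K$. The first is Corollary 6 in \cite{lyu00}. The second follows by applying the equivalence of categories in Section 4 of \cite{nw} to one variable at a time.

\begin{theorem}\label{theorem-finite}
For $0\ne f\in S$, the $D_K$-module $S_f$ has finite length.
\end{theorem}

\begin{theorem}\label{theorem-torsion}
Every $\m$-torsion $D_K$-module is a direct sum of copies of the simple $D_K$-module $H^n_\m(S)$, which is the injective hull of $S/\m$ over $S$.
\end{theorem}

A \textit{higher derivation} of $S$ is a ring homomorphism $S\to S[[\eps]]$, in finitely many variables $\eps$, that reduces to the identity modulo $(\eps)$. Write it as $s\mapsto g(s)=\sum g_\alpha(s)\eps^\alpha$. Then $g_\alpha\in\D^{|\alpha|}$, and we regard $g=\sum g_\alpha\eps^\alpha$ as a unit of the ring $\D[[\eps]]$. In that ring $gsg^{-1}=g(s)$, so conjugation by $g$ is an automorphism of $S[[\eps]]$. If $M,N$ are $\D$-modules and $\hi:M\to N$ is additive, then $g\hi g^{-1}$ is a power series whose coefficients are additive maps $M\to N$. These coefficients are $S$-linear if $\hi$ is.

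A coefficient field $K$ gives two kinds of higher derivations. The first is the Taylor series
\[
\tau=\sum_\alpha\partial^{[\alpha]}\eps^\alpha,\qquad\mbox{which satisfies}\quad \tau(\eps)\tau(\eps')=\tau(\eps+\eps').
\]
An $S$-linear map $\hi$ is $D_K$-linear iff $\tau\hi\tau^{-1}=\hi$.

For the second kind, let $k_0$ be the prime field. Let $\B$ be a transcendence basis of $K$ over $k_0$ in characteristic $0$, and a $p$-basis of $K$ in characteristic $p$. Then the $db$ for $b\in\B$ form a basis of $\Omega_{K/k_0}$, and $K$ is formally \'etale over the polynomial ring $k_0[\B]$ (Section 26 in \cite{mat}). So for $b\in\B$ there is a unique homomorphism $K\to K[[t]]$ that lifts the identity, sends $b$ to $b+t$, and fixes the rest of $\B$. Applying it to the coefficients of power series gives a higher derivation $\theta^b=\sum_j\theta^b_jt^j$ of $S$. It commutes with every $\partial^{[\alpha]}$. Hence \textit{conjugation by $\theta^b$ is an automorphism of $D_K[[t]]$}.

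Order the set $\B$. For a finitely supported multi-index $\gamma=(\alpha,\beta)$ on the set $z=\{x_1,\dots,x_n\}\cup\B$, put
\[
\Delta_\gamma=\partial^{[\alpha]}\prod_{b}\theta^b_{\beta(b)},
\qquad\mbox{and let}\qquad
\G^r=\sum_{|\gamma|\le r}S\Delta_\gamma\subseteq\D^r.
\]
In general $\G^r\ne\D^r$. The next lemma says that finitely many elements of a module in $\A$ cannot detect the difference.

\begin{lemma}\label{lemma-dense}
Let $M\in\A$, let $U\subseteq M$ be finite, and let $r\ge0$.
\begin{description}
\item[1.] There is a finite set $\Sigma\subseteq S$ such that every $\delta\in\D^r$ vanishing on $\Sigma$ kills $U$.
\item[2.] For every $\delta\in\D^r$ there is $\delta'\in\G^r$ with $\delta u=\delta'u$ for all $u\in U$.
\end{description}
\end{lemma}

\textit{Proof}.
For the first statement it suffices to treat one element $u=s/h$ of $S_f$, where $h$ is a power of $f$. The $(r+1)$-fold commutator of $\delta$ with $h$ is zero, so
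\[
\sum_{j=0}^{r+1}(-1)^j\binom{r+1}{j}h^{r+1-j}\delta(h^ju)=0.
\]
Thus $\Sigma=\{s,hs,\dots,h^rs\}$ works.

For the second statement we must now find $\delta'\in\G^r$ that agrees with $\delta$ on a given finite set $\Sigma\subseteq S$. Suppose first that $\Sigma\subseteq T:=K[x]$. Let $I$ be the kernel of multiplication $T\otimes_{\mathbb Z}T\to T$. The module $I/I^2=\Omega_{T/k_0}$ is spanned by the differentials of the elements of $z$. Hence $(T\otimes T)/I^{r+1}$ is spanned over $T\otimes1$ by the elements $1\otimes z^\gamma$ with $|\gamma|\le r$. For any $\delta\in\D^r$, the map $a\otimes a'\mapsto a\delta(a')$ kills $I^{r+1}$. So there is a finite subset $z_0\subseteq z$ such that the values of an operator in $\D^r$ on $\Sigma$ are determined by its values on the monomials in $z_0$ of degree at most $r$. Since $\Delta_\gamma(z^\mu)=\binom\mu\gamma z^{\mu-\gamma}$, matching $\delta$ on these monomials by an element of $\G^r$ amounts to solving a unitriangular linear system over $S$.

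Now let $\Sigma$ be arbitrary, and let $W\subseteq S^\Sigma$ be the image of $\G^r$ under restriction. Operators in $\D^r$ map $\m^{j+r}$ into $\m^j$. Truncating the elements of $\Sigma$ to polynomials therefore shows that $\delta|_\Sigma\in W+\m^jS^\Sigma$ for all $j$. As $W$ is an $S$-submodule, Krull's intersection theorem gives $\delta|_\Sigma\in W$.
\qed

We also need the classical fact that a coherent module with an action of the $\partial^{[\alpha]}$ has enough horizontal elements (compare Proposition 8.9 in \cite{katz}).

\begin{lemma}\label{lemma-taylor}
Let $\F$ be a finitely generated $S$-module with additive operators $\nabla^\alpha$ such that $\nabla^0=1$ and
\[
\nabla^\alpha(sv)=\sum_{\beta+\gamma=\alpha}\partial^{[\beta]}(s)\nabla^\gamma v,
\qquad
\nabla^\alpha\nabla^\beta=\binom{\alpha+\beta}{\alpha}\nabla^{\alpha+\beta}.
\]
Then $\F$ is generated by elements that are killed by all $\nabla^\alpha$ with $\alpha\ne0$.
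\end{lemma}

\textit{Proof}.
For $v\in\F$, the series $v_0=\sum_\alpha(-x)^\alpha\nabla^\alpha v$ converges, and $v_0\equiv v$ modulo $\m\F$. Each $\nabla^\beta$ is $\m$-adically continuous, so
\[
\sum_\beta\eps^\beta\nabla^\beta v_0
=\sum_{\alpha,\gamma}(-x-\eps)^\alpha\eps^\gamma\binom{\alpha+\gamma}{\alpha}\nabla^{\alpha+\gamma}v
=\sum_\mu(-x)^\mu\nabla^\mu v=v_0 .
\]
By Nakayama's Lemma the elements $v_0$ generate $\F$.
\qed

To apply this lemma to homomorphisms we need a finiteness statement. We prove it by an argument that works in all characteristics.

\begin{theorem}\label{theorem-homfinite}
If $M$ and $N$ are $D_K$-subquotients of $(S_f)^k$, then $\Hom_{D_K}(M,N)$ is finite-dimensional over $K$.
\end{theorem}

\textit{Proof}.
Let $\bar S=\bar K[[x]]$, where $\bar K$ is an algebraic closure. By flatness and the Leibniz rule, $\bar S\otimes_SM$ and $\bar S\otimes_SN$ are subquotients of $(\bar S_f)^k$ over the ring of $\bar K$-linear operators. For each finite extension $K_1/K$, the ring $\bar S$ is faithfully flat over $K_1[[x]]=K_1\otimes_KS$, so $K_1\otimes_KN$ embeds in $\bar S\otimes_SN$. Hence maps $M\to N$ that are independent over $K$ become independent over $\bar K$. We may therefore assume that $K$ is algebraically closed.

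By Theorem~\ref{theorem-finite} it is enough to prove that $\End_{D_K}(N)=K$ for a simple subquotient $N$ of $S_f$. Let $P$ be an associated prime of $N$, of height $c$. The $P$-torsion of $N$ and the kernel of $N\to N_P$ are $D_K$-submodules. So $N$ is $P$-torsion and embeds in $N_P$. Let $(B,\n)$ be the completion of $S_P$; then $N_P=B\otimes_SN$. The $\partial^{[\alpha]}$ extend to $B$ by continuity and act on $N_P$ by the Leibniz rule.

\medskip
\textit{Step 1: the structure of $N_P$}.
Since $K$ is perfect, the Jacobian criterion for power series rings (Section 30 in \cite{mat}) gives $y_1,\dots,y_c\in P$ such that, after renumbering the variables, $\det(\partial y_i/\partial x_j)_{i,j\le c}\notin P$. The $y_i$ form a regular system of parameters of $B$. Let $\sigma:B\to B[[\eps_1,\dots,\eps_c]]$ be obtained from $\tau$ by setting the other variables to zero. Write $\sigma(a)(\eps)$ for the image of $a$. The elements $\eta_i=\sigma(y_i)-y_i$ are coordinates on $B[[\eps_1,\dots,\eps_c]]$ over $B$, so
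\[
\sigma(a)=\sum_\beta d_\beta(a)\eta^\beta
\qquad\mbox{with}\qquad
d_\beta\in\sum_{|\alpha|\le|\beta|}B\partial^{[\alpha]}.
\]

By Hensel's Lemma there is a unique $c$-tuple $e$ of elements of $\n$ with $\sigma(y)(e)=0$. The ring homomorphism $\pi(a)=\sigma(a)(e)$ kills the $y_i$ and is the identity modulo $\n$. Its image $L$ is thus a coefficient field of $B$. The rule $\tau(\eps)\tau(\eps')=\tau(\eps+\eps')$ gives
\[
\sigma(\pi(a))(\eps)=\sigma(a)\bigl(\eps+\sigma(e)(\eps)\bigr)\qquad(a\in B).
\]
Taking $a=y_i$ and using uniqueness in Hensel's Lemma over $B[[\eps]]$, we get $\eps+\sigma(e)(\eps)=e$. Hence $\sigma$ fixes $L$.

It follows that $B=L[[y]]$ and that the $d_\beta$ are its divided-power derivatives in the $y_i$. So $N_P$ is a subquotient of $B_f$ over the ring of $L$-linear differential operators on $B$. By Theorems~\ref{theorem-finite} and~\ref{theorem-torsion}, applied to $B$, the module $N_P$ is a sum of finitely many copies of the injective hull of $B/\n$. By Matlis duality, $\End_B(N_P)\simeq\mathbb M_r(B)$ for some $r\ge1$.

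\medskip
\textit{Step 2: the characteristic polynomial}.
Let $\hi\in\End_{D_K}(N)$, viewed in $\mathbb M_r(B)$. Put $B_j=B[\eps]/(\eps)^j$, with all $n$ variables $\eps$. Conjugation by $\tau$ is an automorphism of $\End_{B_j}(B_j\otimes_BN_P)=\mathbb M_r(B_j)$ that fixes $\hi$ and acts on the center $B_j$ by $\tau$. As $B_j$ is local, it differs from the entrywise action of $\tau$ by an inner automorphism. So each coefficient $a\in B$ of the characteristic polynomial of $\hi$ satisfies $\tau(a)=a$.

\medskip
\textit{Step 3: an element $a\in B$ fixed by $\tau$ lies in $K$}.
Such an element satisfies $a=\pi(a)\in L$. The fixed elements therefore form a field containing $K$, and this field embeds in $F=B/\n$. If $P=\m$, then $F=K$ and we are done. Otherwise let $A=S/P$, and let $\bar a\in F$ be the image of $a\ne0$.

Some valuation ring of $F$ dominates $A$. Replacing $a$ by $a^{-1}$ if necessary, we may assume that this ring contains $\bar a$. Then $A[\bar a]/\m A[\bar a]$ is a nonzero quotient of a polynomial ring in one variable over $K$. After subtracting an element of $K$ from $a$, we may assume that $\m$ and $\bar a$ lie in a common maximal ideal of $A[\bar a]$. It remains to show that $\bar a=0$.

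The localization of $A[\bar a]$ at this maximal ideal is dominated by a discrete valuation ring of $F$ (7.1.7 in \cite{ega2}). Since $K$ is perfect, the completion of that ring can be written as $k[[u]]$ with $K\subseteq k$. We obtain a homomorphism $\iota:B\to F\subseteq k((u))$ whose restriction to $S$ is a local $K$-algebra map into $k[[u]]$. Moreover $\iota(a)\in uk[[u]]$. Put $\xi_i(u)=\iota(x_i)$. For $s\in S$ we have the chain rule
\[
\iota(s)(u+h)=\sum_\alpha\iota(\partial^{[\alpha]}s)(u)\,\bigl(\xi(u+h)-\xi(u)\bigr)^\alpha
\qquad\mbox{in }k((u))[[h]].
\]
Both sides are ring homomorphisms in $s$, so the formula holds on $S_P$. Modulo $h^j$, both sides depend only on $s$ modulo $\n^j$, so it holds on $B$. For $s=a$ it says that $\iota(a)(u+h)=\iota(a)(u)$. Hence $\iota(a)\in k\cap uk[[u]]=0$, which finishes Step 3.

\medskip
By the Cayley--Hamilton Theorem, every element of the division algebra $\End_{D_K}(N)$ is now algebraic over $K$. So this algebra is $K$.
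\qed

Now fix $M,N\in\A$ and define
\[
\E_K(M,N)=S\cdot\Hom_{D_K}(M,N)\subseteq\Hom_S(M,N).
\]
Let $\hi_1,\dots,\hi_l$ be a $K$-basis of $\Hom_{D_K}(M,N)$. The next two lemmas describe how these maps interact with the whole ring $\D$.

\begin{lemma}\label{lemma-free}
If $\delta_1,\dots,\delta_l\in\D$ and $\sum\hi_i\delta_i=0$ as a map $M\to N$, then all $\delta_i=0$. In particular, $\E_K(M,N)$ is a free $S$-module with basis $\hi_1,\dots,\hi_l$.
\end{lemma}

\textit{Proof}.
Consider first the module of all $(s_i)\in S^l$ with $\sum s_i\hi_i=0$. Conjugating such a relation by $\tau$ gives $\sum\tau(s_i)\hi_i=0$, so this module is stable under the $\partial^{[\alpha]}$. By Lemma~\ref{lemma-taylor} it is generated by vectors in $K^l$, and hence it is zero.

In general we have $[\sum\hi_i\delta_i,s]=\sum\hi_i[\delta_i,s]$ for $s\in S$. If the $\delta_i$ are not all zero and their largest order is $r$, then $r$ suitable commutators produce a nontrivial relation with coefficients in $S$. This is a contradiction.
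\qed

\begin{lemma}\label{lemma-commute}
For $\delta\in\D^r$ and $\hi\in\Hom_{D_K}(M,N)$, there are $\delta_1,\dots,\delta_l\in\D^r$ with $\delta\hi=\sum\hi_i\delta_i$.
\end{lemma}

\textit{Proof}.
This is clear for $\delta\in D_K$. Let $\theta=\theta^b$. Since $\theta$ normalizes $D_K[[t]]$, the series $\theta\hi\theta^{-1}$ commutes with $D_K$. Its coefficients are therefore $K$-linear combinations of the $\hi_i$. Comparing coefficients in $\theta\hi=(\theta\hi\theta^{-1})\theta$ gives $\theta_j\hi\in\sum\hi_i\D^j$. Taking products, we obtain the lemma for all $\delta\in\G^r$.

Now let $\delta\in\D^r$. For a finite set $U\subseteq M$, put
\[
X_U=\Bigl\{(\delta_i)\in(\D^r)^l:\ \sum\hi_i(\delta_iu)=\delta\hi(u)\mbox{ for all }u\in U\Bigr\}.
\]
By Lemma~\ref{lemma-dense}, some element of $\G^r$ agrees with $\delta$ on $\hi(U)$. So $X_U$ is nonempty, and it is a coset of an $S$-submodule.

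Give $S$ the discrete topology and give $\D^r\subseteq S^S$ the product topology. The conditions defining $\D^r$ each involve finitely many values, so $\D^r$ is closed. A complete noetherian local ring is linearly compact in the discrete topology, and linear compactness passes to products and to closed submodules \cite{zel}. Thus $(\D^r)^l$ is linearly compact. Each $X_U$ is closed by the first part of Lemma~\ref{lemma-dense}, and $X_U\cap X_{U'}=X_{U\cup U'}$. Hence the intersection of all the $X_U$ is nonempty.
\qed

Call an $S$-submodule $\F\subseteq\Hom_S(M,N)$ \textit{stable} if $g\F g^{-1}\subseteq\F[[\eps]]$ for every higher derivation $g$ of $S$. This notion involves no coefficient field.

\begin{theorem}\label{theorem-hom}
For $M,N\in\A$, the module $\E_K(M,N)$ is the largest finitely generated stable $S$-submodule of $\Hom_S(M,N)$. In particular it is independent of $K$. Denoting it by $\E(M,N)$, the natural map
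\begin{equation}\label{reduction}
\Hom_{D_K}(M,N)\longrightarrow\E(M,N)/\m\E(M,N)
\end{equation}
is bijective for every $K$ and is compatible with composition.
\end{theorem}

\textit{Proof}.
The module $\E_K(M,N)$ is finitely generated by Theorem~\ref{theorem-homfinite}. Let $g$ be a higher derivation and let $\hi\in\E_K(M,N)$. Applying Lemma~\ref{lemma-commute} to each coefficient of $g$, we can write
\[
g\hi g^{-1}=\sum\hi_i\Gamma_i\qquad\mbox{with }\Gamma_i\in\D[[\eps]].
\]
The left side commutes with $S$, so $\sum\hi_i[\Gamma_i,s]=0$ for all $s\in S$. By Lemma~\ref{lemma-free}, each $\Gamma_i$ commutes with $S$; that is, $\Gamma_i\in S[[\eps]]$. Thus $\E_K(M,N)$ is stable.

Conversely, let $\F$ be finitely generated and stable. Define operators on $\F$ by $\tau\psi\tau^{-1}=\sum\nabla^\alpha(\psi)\eps^\alpha$. They satisfy the hypotheses of Lemma~\ref{lemma-taylor}. So $\F$ is generated by maps $\psi$ with $\tau\psi\tau^{-1}=\psi$, and these are $D_K$-linear. Hence $\F\subseteq\E_K(M,N)$.

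The map (\ref{reduction}) is bijective by Lemma~\ref{lemma-free}. It respects composition because composition of $S$-linear maps is $S$-bilinear.
\qed

To pass from endomorphisms to lengths we need a supply of semisimple modules. Write $\soc_KM$ for the socle of $M$ over $D_K$.

\begin{lemma}\label{lemma-socle}
If $M\in\A$, then $\soc_KM$ is a $\D$-submodule. In particular, a simple $\D$-module in $\A$ is semisimple over $D_K$.
\end{lemma}

\textit{Proof}.
By Lemma~\ref{lemma-dense}, it suffices to show that $\theta_jN\subseteq\soc_KM$ whenever $\theta=\theta^b$ and $N\subseteq M$ is a simple $D_K$-submodule. Since $\theta$ normalizes $D_K[[t]]$, the set $W=\theta\cdot N[[t]]$ is a $D_K[[t]]$-submodule of $M[[t]]$. It is $t$-adically complete and separated, and $W/tW\simeq N$ as $D_K$-modules.

Choose a $D_K$-composition series $(M_i)$ of $M$. Let $i$ be least with $W\subseteq M_i[[t]]$, and put $N_1=M_i/M_{i-1}$. The projection $W\to N_1[[t]]$ is nonzero. Dividing it by the largest possible power of $t$, we get a $D_K[[t]]$-linear map $\psi:W\to N_1[[t]]$ that is nonzero modulo $t$. Since $N$ and $N_1$ are simple, $\psi$ is bijective modulo $t$. Both modules are complete and have no $t$-torsion, so $\psi$ is an isomorphism.

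The restriction of $\psi^{-1}$ to $N_1$ is a power series in $t$ whose coefficients are $D_K$-linear maps $N_1\to M$. Their images lie in $\soc_KM$. Hence $W\subseteq(\soc_KM)[[t]]$, as required. The last statement follows because a nonzero module of finite length has nonzero socle.
\qed

\begin{theorem}\label{theorem-length}
Let $M\in\A$; for example, let $M$ be one of the modules \textup{(\ref{iterated})}. Then
\[
\len_{D_K}M=\len_{D_{K'}}M
\]
for any two coefficient fields $K$ and $K'$ of $S$.
\end{theorem}

\textit{Proof}.
By Theorem~\ref{theorem-finite}, $M$ has finite length over $\D$. Length is additive, so we may assume that $M$ is simple over $\D$. By Lemma~\ref{lemma-socle}, $M$ is then semisimple over both $D_K$ and $D_{K'}$.

A direct sum of pairwise nonisomorphic simple modules, taken with multiplicities $a_i$, has length $\sum a_i$. Its endomorphism ring is $\prod\mathbb M_{a_i}(Q_i)$ for certain division rings $Q_i$, and this ring also has length $\sum a_i$ over itself. Finally, $\End_{D_K}(M)\simeq\End_{D_{K'}}(M)$ by Theorem~\ref{theorem-hom}.
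\qed

\section{Corollaries}

We begin with the invariants mentioned in the introduction. Let $R$ be a noetherian local ring containing a field, and let $L$ be a coefficient field of $\hat R$. Choose a surjection of $L$-algebras $S=L[[x_1,\dots,x_n]]\to\hat R$. Given ideals $I_1,\dots,I_s$ of $R$, let $J_j\subseteq S$ be the preimage of $I_j\hat R$. The generalized Lyubeznik numbers are
\[
\lambda^{i_s,\dots,i_1}_{I_s,\dots,I_1}(R;L)=\len_{D_L}H^{i_s}_{J_s}\cdots H^{i_2}_{J_2}H^{n-i_1}_{J_1}(S).
\]
For fixed $L$ they do not depend on $n$ or on the surjection (\cite{nw}; Theorem/Definition 7.1 in \cite{nwz}).

\begin{corollary}\label{corollary-numbers}
The generalized Lyubeznik numbers of $R$ do not depend on $L$.
\end{corollary}

\textit{Proof}.
Let $L'$ be a second coefficient field of $\hat R$. It is formally smooth over its prime field, and $S$ is complete with respect to the kernel of $S\to\hat R$. So the inclusion $L'\to\hat R$ lifts to $S$. The image $K'$ of the lift is a coefficient field of $S$, and the same surjection $S=K'[[x]]\to\hat R$ is a presentation over $L'$. Both numbers are therefore lengths of the same module, and Theorem~\ref{theorem-length} applies.
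\qed

The proof of Theorem~\ref{theorem-length} preserves more than the length. Let $K$ and $K'$ be any two coefficient fields of $S$.

\begin{corollary}\label{corollary-end}
For $M,N\in\A$ there is a canonical additive bijection
\[
\Hom_{D_K}(M,N)\simeq\Hom_{D_{K'}}(M,N)
\]
that respects composition and fixes the $\D$-linear maps. In particular, the endomorphism ring of $M$, the property of being indecomposable, and the property of being isomorphic to $N$ are the same over $D_K$ and over $D_{K'}$.
\end{corollary}

\textit{Proof}.
Compose the bijection (\ref{reduction}) for $K$ with the inverse of the one for $K'$.
\qed

\begin{corollary}\label{corollary-socle}
The socle series of $M\in\A$ over $D_K$ and over $D_{K'}$ consist of the same submodules.
\end{corollary}

\textit{Proof}.
We first show that if $N\in\A$ is semisimple over $D_K$, then it is semisimple over $D_{K'}$. We use induction on the length over $\D$. Let $N_0\subseteq N$ be a simple $\D$-submodule. The projection $N\to N/N_0$ has a $D_K$-linear section, so by Corollary~\ref{corollary-end} it has a $D_{K'}$-linear section. Now $N_0$ is semisimple over $D_{K'}$ by Lemma~\ref{lemma-socle}, and $N/N_0$ is so by induction.

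By Lemma~\ref{lemma-socle} we can apply this to $N=\soc_KM$, which gives $\soc_KM\subseteq\soc_{K'}M$. Equality follows by symmetry. Repeat with $M/\soc_KM\in\A$.
\qed

\begin{corollary}\label{corollary-factors}
For $M\in\A$, there is a bijection between the isomorphism classes of composition factors over $D_K$ and over $D_{K'}$ that preserves multiplicities, endomorphism rings, and associated primes.
\end{corollary}

\textit{Proof}.
The $P$-torsion of a $\D$-module is a $\D$-submodule, so a simple $\D$-module has exactly one associated prime. Let $X_P$ be the direct sum of the $\D$-composition factors of $M$ with associated prime $P$. By Lemma~\ref{lemma-socle}, $X_P$ is the direct sum of the $D_K$-composition factors of $M$ with associated prime $P$, and likewise for $K'$. Compare the Wedderburn decompositions of the isomorphic rings $\End_{D_K}(X_P)$ and $\End_{D_{K'}}(X_P)$.
\qed

\section{Ring-theoretic description of the length}

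Since the length does not depend on the coefficient field, one would like to compute it without choosing one. The ring $\D$ and the notion of a stable submodule are defined by the ring $S$ alone, so the following formula does this.

\begin{theorem}\label{theorem-ring}
Let $M\in\A$ have composition factors $N_1,\dots,N_q$ over $\D$. Let $\E_i$ be the largest finitely generated stable $S$-submodule of $\End_S(N_i)$. Then $\E_i/\m\E_i$ is a semisimple algebra of finite dimension over $S/\m$, and for every coefficient field $K$,
\[
\len_{D_K}M=\sum_{i=1}^q\len(\E_i/\m\E_i),
\]
where each term on the right is the length of the algebra as a module over itself.
\end{theorem}

\textit{Proof}.
By Theorem~\ref{theorem-hom}, $\E_i/\m\E_i\simeq\End_{D_K}(N_i)$. By Lemma~\ref{lemma-socle}, $N_i$ is semisimple over $D_K$. Now argue as in the proof of Theorem~\ref{theorem-length}.
\qed

The terms of this sum can exceed $1$, so the length over $\D$ is a different invariant. For example, let $K=\mathbb C(t)$ and $S=K[[x,y,u,v]]$. Let $\tilde K$ be the splitting field of $z^3-z-t$, with roots $z_1,z_2,z_3$ and Galois group $S_3$. In $\tilde S=\tilde K\otimes_KS$ put $P_i=(x-z_iy,\,u-z_iv)$, and let $I=P_1\cap S$ and $M=H^3_I(S)$. Any two of the $P_i$ generate the maximal ideal of $\tilde S$. The Mayer--Vietoris spectral sequence therefore gives
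\[
\tilde S\otimes_SM\simeq\operatorname{coker}(\tilde E\to\tilde E^3)\simeq\tilde E\otimes_{\mathbb C}V,
\]
compatibly with differential operators and the Galois action. Here $\tilde E$ is the top local cohomology module of $\tilde S$, and $V$ is the two-dimensional irreducible representation of $S_3$. By Theorem~\ref{theorem-torsion}, $M$ has length $2$ over $D_K$.

On the other hand, $\tilde E$ is simple over the ring of all differential operators on $\tilde S$, and its endomorphism ring is $\mathbb C$. These operators are spanned over $\tilde S$ by the extensions of the operators in $\D$, since $\tilde S$ is finite \'etale over $S$. So a $\D$-submodule of $M$ extends to $\tilde E\otimes V'$ for a subrepresentation $V'\subseteq V$. Hence $M$ is simple over $\D$.

Unlike the socle, individual submodules do depend on the coefficient field. Let $S=\mathbb Q(t)[[x]]$, $K=\mathbb Q(t)$, and $K'=\mathbb Q(t+x)$. Then $S\cdot(1,t)$ is a $D_K$-submodule of $S^2$. It is not a $D_{K'}$-submodule, because the $K'$-linear derivative with respect to $x$ sends $(1,t)$ to $(0,-1)$. We have not determined whether the lattices of submodules of a module in $\A$ over $D_K$ and over $D_{K'}$ are always isomorphic. Theorem~\ref{theorem-length} says that they have the same length.

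\end{document}
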